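# Optimal chiral selection of spiral waves in reaction-diffusion systems under an arbitrary electric field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A circularly polarized electric field (CPEF) can decide which of two mirror-image spiral waves survives in an excitable medium, by making one rotate faster than the other. We extend the response function theory of this effect to weak fields of arbitrary time dependence and polarization, and determine how large the frequency splitting can be. The CPEF is never optimal. At equal power, the largest possible splitting is $\sqrt2$ times the CPEF maximum, and it is reached by a linearly polarized ac field with a slowly precessing axis. This field remains optimal when the spiral frequency is uncertain within an explicit margin. For large uncertainty, a semicircular sweep of the precession rate is asymptotically optimal and gains a factor $\pi$ over the best CPEF. We also derive a sum rule showing that every near-resonant field that selects one chirality selects the opposite one at another carrier frequency. Finally, we obtain the selection law at the side-band resonances of meandering spirals.

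## I. INTRODUCTION

A spiral wave turns either counterclockwise (CCW) or clockwise (CW), and an isotropic reaction-diffusion (RD) medium supports both forms equally. When two spirals share an excitable medium, the faster one enlarges its domain until the slower one is overrun [1]. An external field can therefore select a chirality by giving the two forms different frequencies.

The standard field for this purpose is the CPEF. It was proposed in Ref. [2], realized in the Belousov-Zhabotinsky (BZ) reaction [3], and shown to synchronize spirals [4] and to break their chiral symmetry [5]. Li, Cai, Zhang, Panfilov and Dierckx [6] found that the selected chirality reverses when the field frequency crosses the spiral frequency. They explained this by deriving an Adler equation for the co-rotating spiral from response functions. The locking theory was later extended to meandering spirals in constant [7] and rotating [8] fields; see Ref. [9] for a review.

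These studies prescribe the field and calculate the response. Optimal signals are known for a related problem, the entrainment of one oscillator or of an ensemble by a periodic input [10,11]. Chiral selection, however, concerns the difference between two responses to one signal, which need not be periodic or lock either spiral. To our knowledge, the best selecting field has not been found, and it is not known whether the reversal of Ref. [6] can be avoided. Both questions matter in the laboratory, where heating limits the field [3,6] and the spiral frequency is known only approximately.

In this work we treat all weak uniform fields at once. We show that the reversal cannot be avoided, derive upper bounds on the splitting, and construct fields that reach these bounds. All results are analytical.

## II. MODEL AND METHODS

### A. Reaction-diffusion model and phase equation

We consider

$$\partial_t\mathbf u=\hat{\mathbf D}\Delta\mathbf u+\mathbf F(\mathbf u)+\vec E(t)\cdot\hat{\mathbf M}\vec\nabla\mathbf u,\tag{1}$$

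with diffusion and mobility matrices $\hat{\mathbf D}$ and $\hat{\mathbf M}$. The field is written as $\mathcal E=E_x+iE_y$. An overbar denotes complex conjugation, and $\langle\cdot\rangle$ denotes the average over $0\le t\le T$. The rms amplitude $E=\langle|\mathcal E|^2\rangle^{1/2}$ fixes the Joule heating. We allow any piecewise smooth field whose peak amplitude is of order $E$.

Without the field, let Eq. (1) have a stable, rigidly rotating CCW spiral $\mathbf u_0$ with frequency $\omega_0$ and a localized rotational response function $\mathbf W^{(0)}$. To first order, a perturbation changes the angular velocity by its overlap with $\mathbf W^{(0)}$ [6,12]. In the frame of a spiral at angle $\phi$, the field is $\mathcal Ee^{-i\phi}$. Defining

$$Ae^{i\alpha}=\int \mathbf W^{(0)H}\,\hat{\mathbf M}(\partial_{x'}+i\partial_{y'})\mathbf u_0\,dx'dy',\qquad A>0,$$

we have $\dot\phi=\omega_0+A\,\mathrm{Re}(\bar{\mathcal E}e^{i(\phi+\alpha)})+O(E^2)$. The equation for the CW spiral follows from the reflection $\phi\to-\phi$, $\mathcal E\to\bar{\mathcal E}$. Put $\psi_+=\phi+\alpha$ for the CCW spiral and $\psi_-=\phi-\alpha+\pi$ for the CW one. Both then obey

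$$\dot\psi=\lambda+\mathrm{Re}\,(\bar q\,e^{i\psi})+R(t),\qquad q=A\mathcal E,\qquad |R|\le\eta=O(E^2),\tag{2}$$

with $\lambda=+\omega_0$ and $\lambda=-\omega_0$, respectively. Equation (2) is the usual response function approximation, which Ref. [6] tested numerically for a CPEF. It is our starting point.

### B. Measures of chiral selection

The mean frequencies are $\omega_\pm=\pm\langle\dot\psi_\pm\rangle$, and the chiral splitting is

$$S=\omega_+-\omega_- .$$

Unless stated otherwise, $T\to\infty$. Where the two wave trains collide their phases must match, so the collision line advances into the CW domain with velocity $S/(k_++k_-)$, where $k_\pm$ are the wave numbers. The sign of $S$ thus gives the winner, and its size gives the speed of selection.

Suppose that $\omega_0$ is only known to lie in a window $[\nu-W,\nu+W]$, throughout which $A$ is taken to be the same. We define $S_*(W)$ as the largest splitting that one field can guarantee:

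$$S_*(W)=\sup_{\text{fields of rms amplitude }E}\ \ \min_{|\omega_0-\nu|\le W}S .$$

Reflecting a field changes the sign of $S$, so it suffices to discuss CCW selection. We write

$$B=AE,\qquad b=B/\sqrt2,\qquad \delta=\omega_0-\nu,$$

and assume $B,W\ll\nu$. The ratio $W/B$ is arbitrary.

## III. ANALYTICAL RESULTS

### A. Reversal of the selected chirality

A general near-resonant field with carrier frequency $\nu$ has the form

$$\mathcal E=g_+(t)\,e^{i\nu t}+\bar g_-(t)\,e^{-i\nu t},\qquad g_\pm(t)=E\,G_\pm(Bt).\tag{3}$$

The envelopes $G_\pm$ and their derivatives are bounded, and we assume that $S$ has a long-time limit. They are otherwise arbitrary, and may be periodic, quasiperiodic or random. Keep them fixed and tune the carrier. To leading order in $E$, the ratio $S/B$ is then a function of $\delta/B$, and it has zero area:

$$\lim_{y\to\infty}\int_{-\infty}^{\infty}S(\delta)\,\frac{y^2}{y^2+\delta^2}\,d\delta=0.\tag{4}$$

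Hence *either $S$ vanishes for almost every carrier frequency, or each chirality is selected at some carrier frequencies, with a splitting of order $E$.* The reversal found in Ref. [6] is the case $G_+=1$, $G_-=0$.

There is no further restriction on the shape of $S(\delta)$. Every smooth, compactly supported profile with zero area can be approximated uniformly, up to a positive factor, by a suitable field.

### B. Optimal selection by a precessing field

The splittings in this subsection are given up to terms $O(E^2)$ that are uniform in $W$. These are small compared with the terms retained when $B,W\ll\nu$.

The best CPEF guarantees

$$S_{\rm CPEF}(W)=\sqrt{B^2+4W^2}-2W .\tag{5}$$

Consider instead a linearly polarized field of the same power whose axis precesses at a rate $p$:

$$\vec E(t)=\sqrt2\,E\cos(\nu t)\,\big(\cos\Theta,\ \sin\Theta\big),\qquad \dot\Theta=p .\tag{6}$$

For constant $p$ with $|p|+|\delta|<b-O(E^2)$, both spirals lock, at $\omega_\pm=\nu\pm p$. The spiral that turns with the axis wins, and $S=2p$ exactly, whatever the kinetics.

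*For a narrow window no field does better than this one with $p=b-W$:*

$$S_*(W)=\sqrt2\,B-2W\qquad\text{for } 0\le W\le W_c=\mu b\approx0.231\,B .\tag{7}$$

Here $\mu=1-\cos\theta_c\approx0.3264$, where $\theta_c+\sin\theta_c=\pi/2$.

For a wider window, let the precession rate repeatedly follow a semicircle,

$$p(t)=(W+b)\sqrt{1-(t/\tau)^2},\qquad -\tau\le t\le\tau .\tag{8}$$

In the limit of a slow sweep, this field gives the same splitting for every $\omega_0$ in the window. That value is the lower bound in

$$\frac{\pi B^2}{4W+2\sqrt2\,B}\ \le\ S_*(W)\ \le\ \frac{\pi B^2}{4W},\tag{9}$$

which holds for all $W>0$. *The sweep is therefore asymptotically optimal for $W\gg B$*, where it exceeds $S_{\rm CPEF}\simeq B^2/4W$ by a factor $\pi$. For every $W$, the better of the two precessing fields exceeds the best CPEF by a factor of at least 1.4.

A gain remains if the peak amplitude is limited, $|\mathcal E|\le E$. For $W=0$ the largest splitting is then $4B/\pi$, reached by $\mathcal E=E\,\mathrm{sgn}(\cos\nu t)\,e^{ipt}$ with $p=2B/\pi$. For $W\gg B$ the factor $\pi$ is unchanged.

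### C. Chiral selection of meandering spirals

Let a meandering spiral have mean far-field frequency $\omega_0$ and meander frequency $\Omega$, with $2\omega_0/\Omega$ not an integer. It resonates at each $\nu_k=\omega_0+k\Omega$. Selection near such a resonance is governed by a locking coefficient $A_k$ and a complex number $\kappa=\kappa'+i\kappa''$, both defined in Eq. (22) below. For $k=0$ one has $\kappa=1$.

Inside the $k$th Arnold tongue, a CPEF of frequency $\nu$ gives, to leading order,

$$S=\kappa'(\nu-\nu_k)-\kappa''\sqrt{A_k^2E^2-(\nu-\nu_k)^2}.\tag{10}$$

For $\kappa'\neq0$, the reversal is thus displaced from the center of the tongue by $A_kE\,\mathrm{sgn}(\kappa')\,\kappa''/|\kappa|$, and the order of the two chiralities is inverted if $\kappa'<0$. Reversal again occurs for every field of the form (3) that selects at all. The largest splitting among these fields is

$$A_kE\sqrt{|\kappa|^2+\kappa'^2},\tag{11}$$

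compared with $A_kE|\kappa|$ for a CPEF.

## IV. MECHANISM FOR CHIRAL SELECTION IN AN ARBITRARY FIELD

### A. Dispersion relation for the frequency response

We first fix $T$ and set $R=0$ in Eq. (2). Let $\rho(\lambda)$ be the mean of $\langle\dot\psi\rangle$ over a uniformly distributed initial phase. Solutions cannot cross, and $\psi+2\pi$ is a solution whenever $\psi$ is. The phase advances of any two solutions therefore differ by less than $2\pi$. The comparison principle for scalar equations shows that $\rho$ is nondecreasing, and that with the remainder restored

$$\rho(\lambda-\eta)-2\pi/T\ \le\ \langle\dot\psi\rangle\ \le\ \rho(\lambda+\eta)+2\pi/T .\tag{12}$$

Apart from these errors, $S=\rho(\omega_0)+\rho(-\omega_0)$.

The variable $z=e^{i\psi}$ obeys the Riccati equation

$$\dot z=i\lambda z+\tfrac i2\,(q+\bar qz^2),\tag{13}$$

familiar from phase oscillators and Josephson junctions [13,14]. The relations derived next are finite-time forms of known ones: the analytic link between rotation number and Lyapunov exponent [15], and the first trace formula of the Zakharov-Shabat operator [16]. We include the derivation because we need them for arbitrary $q$.

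Allow $\mathrm{Im}\,\lambda\ge0$, let $z(t)$ be the solution with $z(0)=0$, and define $m(\lambda)=\langle\bar qz\rangle$. Equation (13) gives

$$\frac{d}{dt}\ln(1-|z|^2)=\frac{2\,\mathrm{Im}\lambda\,|z|^2}{1-|z|^2}-\mathrm{Im}(\bar qz).$$

The right side is at least $-|q|$, so $|z|<1$ at all times. Hence $m$ is analytic in the upper half-plane and continuous up to the real axis, with $|m|\le\langle|q|^2\rangle^{1/2}$. Integrating the same identity over $[0,T]$ shows that $\mathrm{Im}\,m\ge0$.

For $\lambda=iy$ with $y>0$,

$$z(t)=\frac i2\int_0^te^{-y(t-s)}(q+\bar qz^2)\,ds .$$

Thus $|z|\le\max|q|/y$, and $yz(t)\to iq(t)/2$ at every $t>0$ where $q$ is continuous. It follows that

$$y\,m(iy)\to iQ\quad(y\to\infty),\qquad Q=\tfrac12\langle|q|^2\rangle .\tag{14}$$

If $\dot q$ is bounded, the error in Eq. (14) is $O(1/y)$, uniformly for large $T$.

For real $\lambda$, the solution of Eq. (13) is analytic in its initial value on the closed unit disk. By the mean value property, $z(t)$ is the average of $e^{i\psi(t)}$ over the initial phase. Therefore $\rho=\lambda+\mathrm{Re}\,m$, and $\gamma=\mathrm{Im}\,m$ is the mean rate at which neighboring phases converge.

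By the Herglotz representation, an analytic function with $\mathrm{Im}\,m\ge0$ and the behavior (14) is the Cauchy transform of a positive measure of mass $Q$. Here the measure has density $\gamma/\pi$, so

$$\rho(\lambda)=\lambda+\frac1\pi\,\mathrm P\!\!\int\frac{\gamma(x)\,dx}{x-\lambda},\qquad \gamma\ge0,\qquad \frac1\pi\int\gamma\,dx=Q ,\tag{15}$$

where P denotes the principal value. The field power thus fixes the total synchronization rate, summed over natural frequencies. The waveform only distributes this total, and the distribution determines every frequency shift.

### B. Frequency response to steady and swept fields

For a single tone $q=\beta e^{i\omega_ft}$, Eq. (2) with $R=0$ is the Adler equation [17]. As $T\to\infty$ it gives $\rho(\lambda)=\lambda+f_\beta(\omega_f-\lambda)$, where

$$f_\beta(x)=\frac1\pi\,\mathrm P\!\!\int_{-\beta}^{\beta}\frac{\sqrt{\beta^2-y^2}}{x-y}\,dy=\begin{cases}x,&|x|\le\beta,\\ x-\mathrm{sgn}(x)\sqrt{x^2-\beta^2},&|x|>\beta.\end{cases}\tag{16}$$

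Off-resonant tones can be absorbed into the remainder. Write $q=q_1+q_2$, and suppose that $\dot Y-i\lambda Y=q_2$ has a solution $Y=O(E)$. Then $\Psi=\psi-\mathrm{Re}(\bar Ye^{i\psi})$ has the same mean frequency as $\psi$, and

$$\dot\Psi=\lambda+\mathrm{Re}(\bar q_1e^{i\psi})+R-\mathrm{Re}(i\bar Ye^{i\psi})(\dot\psi-\lambda)=\lambda+\mathrm{Re}(\bar q_1e^{i\Psi})+O(E^2).$$

For a tone $q_2\propto e^{i\omega_2t}$ with $\omega_2$ far from $\lambda$, take $Y=q_2/[i(\omega_2-\lambda)]$. For the slow envelopes of Eq. (3), the same choice leaves a further residual $O(E^2)$. We include these terms in $\eta$.

**Circular polarization.** Only one spiral is resonant, and $S=f_B(\omega_f-\omega_0)$. For $0<S_0\le B$, the inequality $f_B(x)\ge S_0$ holds precisely when $S_0\le x\le(S_0+B^2/S_0)/2$. Requiring this interval to have length $2W$ gives Eq. (5).

**Constant precession.** The field (6) has $q=b\,e^{i(\nu+p)t}+b\,e^{-i(\nu-p)t}$. Each spiral responds to its own tone, so

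$$S=f_b(p-\delta)+f_b(p+\delta).\tag{17}$$

For $p=b-W$ this equals $2b-2W$ throughout the window, which gives the value in Eq. (7).

With the remainder included, Eq. (12) gives $S\ge f_b(p+\eta-\delta)+f_b(p+\eta+\delta)-2\eta$. Lowering $p$ by $\eta$ therefore recovers at least the value (17) minus $2\eta$, even at the edge of a tongue. If $|p|+|\delta|\le b-\eta$, both bounds in Eq. (12) lie on the locking plateau, and $\omega_\pm=\nu\pm p$ exactly.

**Slow sweeps.** We regard a slow sweep as the limit of a staircase with many long steps. Transients cost a bounded phase per step, so $S$ is the average of its steady values. Let $w(c)\,dc$ be the fraction of time that a CCW tone spends at frequency $\nu+c$, minus the corresponding fraction for a CW tone. If both have amplitude $\beta$, Eq. (16) gives

$$S(\delta)=\int w(c)f_\beta(c-\delta)\,dc=\frac1\pi\int_{-\beta}^{\beta}\!\sqrt{\beta^2-y^2}\left[\mathrm P\!\!\int\frac{w(c)\,dc}{c-\delta-y}\right]dy .\tag{18}$$

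For the sweep (8), $\beta=b$ and $w(c)=c/(L\sqrt{L^2-c^2})$ on $|c|<L=W+b$. For $|\xi|<L$,

$$\mathrm P\!\!\int_{-L}^{L}\frac{c\,dc}{(c-\xi)\sqrt{L^2-c^2}}=\pi .$$

Whenever $|\delta|\le W$, the bracket in Eq. (18) therefore equals $\pi/L$ for all $|y|<b$. Thus $S=\pi b^2/2L$, which is the lower bound in Eq. (9).

One can also use a single tone at a time, with $\beta=B$, $L=W+B$ and half the above $w$. This field has $|\mathcal E|=E$ and gives $S=\pi B^2/[4(W+B)]$, so the factor $\pi$ is also reached at fixed peak amplitude.

To verify the factor 1.4, set $B=1$. The function $S_{\rm CPEF}$ is convex, and $\sqrt2-2W>1.4\,S_{\rm CPEF}$ holds at $W=0$ and at $W=0.3275$, hence between them. The gain of the sweep is $\pi(\sqrt{1+4W^2}+2W)/(4W+2\sqrt2)$. It increases with $W$ and exceeds $1.404$ at $W=0.3275$.

### C. Upper bounds for arbitrary fields

Take any field of rms amplitude $E$, so that $Q=b^2$, and any $T$. Suppose that $\rho(\omega_0)+\rho(-\omega_0)\ge S_0$ throughout the window. Let

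$$\lambda_1\ge\nu-W,\qquad\lambda_2\ge-\nu-W,\qquad\lambda_1+\lambda_2\ge0 .\tag{19}$$

The interval $[-\lambda_2,\lambda_1]$ then contains a point $\omega_0$ of the window. Since $\rho$ is nondecreasing, $S_0\le\rho(\lambda_1)+\rho(\lambda_2)$.

We average this inequality over random pairs that satisfy Eq. (19) and have marginal densities $\sigma_1,\sigma_2$. Inserting Eq. (15) and using $\gamma\ge0$ gives

$$S_0\le\mathbb E[\lambda_1+\lambda_2]+b^2\sup_x\,[h_1(x)+h_2(x)],\qquad h_j(x)=\mathrm P\!\!\int\frac{\sigma_j(\lambda)\,d\lambda}{x-\lambda}.\tag{20}$$

The integrations may be exchanged because $\gamma$ is bounded and integrable, and the densities below belong to $L^r$ for $1<r<2$. To include the remainder, we use Eq. (12) and shift both densities by $\eta$. This adds $2\eta+4\pi/T$ to the bound.

**Narrow window.** For $0\le u\le1$, define $\xi(u)$ by

$$\xi=b(1-\cos\theta),\qquad \pi u=\theta+\sin\theta,\qquad 0\le\theta\le\pi .$$

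Since $d\xi/du=\pi b\tan(\theta/2)$ increases, $\xi$ is convex. Hence $\xi(u)+\xi(1-u)\ge2\xi(1/2)=2\mu b$. For $W\le\mu b$, the pair

$$\lambda_1=\nu-W+\xi(u),\qquad\lambda_2=-\nu-W+\xi(1-u)$$

therefore satisfies Eq. (19). Let $u$ be uniform. Then $\xi$ has the Marchenko-Pastur density $\sqrt{(2b-\xi)/\xi}/\pi b$ on $(0,2b)$ [18]. Its mean is $b/2$, and its transform is

$$h(x)=\frac1\pi\,\mathrm P\!\!\int_0^\pi\frac{(1+\cos\theta)\,d\theta}{x-b+b\cos\theta}=\begin{cases}1/b,&0<x<2b,\\[2pt] \big(1-\sqrt{1-2b/x}\,\big)/b,&\text{otherwise.}\end{cases}$$

So $h\le1/b$ everywhere, and $h<0$ for $x<0$. For $x<\nu-W$ we have $h_1<0$ and $h_2\le1/b$. For $x>\nu-W$ we have $h_1\le1/b$ and $h_2\le1/(2\nu-2b)$, because $x$ lies at least $2\nu-2b$ to the right of the support of $\sigma_2$. Equation (20) becomes

$$S_0\le(b-2W)+b+\frac{b^2}{2(\nu-b)}=\sqrt2\,B-2W+O(E^2).$$

Together with Eq. (17), this establishes Eq. (7).

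**Any window.** Take $\lambda_1=-\lambda_2=\nu+Wu\cos\theta$, with $u$ and $\theta$ independent and uniform on $[0,1]$ and $[0,\pi]$. Equation (19) holds, and $\lambda_1+\lambda_2=0$. At fixed $u$, the transform of the law of $Wu\cos\theta$ vanishes for $|x|<Wu$ and equals $\mathrm{sgn}(x)/\sqrt{x^2-W^2u^2}$ otherwise. Integrating over $u$ gives

$$h(x)=\frac{\mathrm{sgn}\,x}{W}\,\arcsin\!\big[\min(1,W/|x|)\big],\qquad |h|\le\frac{\pi}{2W}.$$

Now $h_1<0$ for $x<\nu$, and $h_2\le1/(2\nu-W)$ for $x>\nu$. Therefore

$$S_0\le\frac{\pi b^2}{2W}+\frac{b^2}{2\nu-W},$$

which is the upper bound in Eq. (9).

**Limited peak amplitude.** If $|\mathcal E|\le E$, adding the two phase equations gives

$$S\le2B\,\big\langle\big|\cos\tfrac12(\psi_+-\psi_-)\big|\big\rangle+2\eta .$$

The angle $\psi_+-\psi_-$ advances at the rate $2\omega_0+O(E)$, so the average is $2/\pi+O(E)$ and $S\le4B/\pi+O(E^2)$. The precessing square wave has two resonant tones of amplitude $2B/\pi$. Its other harmonics are off-resonant and give an absolutely convergent series for $Y$. Equation (17), with $b$ replaced by $2B/\pi$, shows that it reaches the bound.

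### D. Sum rule for the splitting

For the field (3), remove the off-resonant part and put $\chi_+=\psi_+-\nu t$ and $\chi_-=\pi-\psi_--\nu t$. To leading order,

$$\dot\chi_\pm=\delta+A\,\mathrm{Re}(\bar g_\pm e^{i\chi_\pm}).$$

Measuring time in units of $1/B$ shows that $S/B$ depends only on $\delta/B$. Let $m_\pm$ and $Q_\pm$ be the quantities of Sec. IV A for $q=Ag_\pm$. Then $S=\mathrm{Re}\,D$, where $D=m_+-m_-$ is bounded and analytic in the upper half-plane. The Poisson formula gives

$$y\,\mathrm{Re}\,D(iy)=\frac1\pi\int S(\delta)\,\frac{y^2}{y^2+\delta^2}\,d\delta .\tag{21}$$

The bound on $D$ and the error in Eq. (14) are uniform in $T$. We may therefore let $T\to\infty$ along a sequence on which $m_\pm$ and $Q_\pm$ converge, and Eqs. (14) and (21) survive. Since $yD(iy)\to i(Q_+-Q_-)$ is purely imaginary, Eq. (4) follows. If $S$ had one sign, monotone convergence would force it to vanish almost everywhere.

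Conversely, let $s(\delta)$ be a nonzero smooth profile with compact support and zero area. The function

$$w(c)=\frac1{\pi N}\,\mathrm P\!\!\int\frac{s(x)\,dx}{c-x}$$

is $O(c^{-2})$ at infinity, so $N>0$ can be chosen to make $\int|w|\,dc=1$. Sweep a CPEF with dwell density $|w|$ and sense $\mathrm{sgn}\,w$. By inversion of the Hilbert transform, the bracket in Eq. (18) is $\pi s(\delta+y)/N$, so

$$S(\delta)=\frac1N\int_{-B}^{B}\sqrt{B^2-y^2}\;s(\delta+y)\,dy .$$

Hence $2NS/\pi B^2$ is uniformly close to $s$ when $B$ is small on the scale over which $s$ varies. Since $|f_B|\le B$, the tails of $w$ can be cut off with arbitrarily small error.

### E. Extension to meandering spirals

A meandering spiral has a rotation phase $\phi$ and a meander phase $\vartheta$. We choose $\phi$ to advance uniformly in the absence of the field, at the mean frequency seen by a distant observer. The first-order equations of Ref. [7] are linear in the co-rotating field components, with overlap integrals that are periodic in $\vartheta$. In Fourier form they read

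$$\dot\phi=\omega_0+\mathrm{Re}\sum_j a_j\,\bar{\mathcal E}e^{i(\phi+j\vartheta)},\qquad\dot\vartheta=\Omega+\mathrm{Re}\sum_jc_j\,\bar{\mathcal E}e^{i(\phi+j\vartheta)} .$$

The mirror spiral obeys the same equations with $\mathcal E$ replaced by $\bar{\mathcal E}$.

Insert Eq. (3) with $\delta=\nu_k-\nu=O(E)$. The terms oscillate at frequencies close to $(j-k)\Omega$ or $2\omega_0+(j+k)\Omega$. Since $2\omega_0/\Omega$ is not an integer, only one term in each equation survives first-order averaging. Assume $a_k+kc_k\ne0$ and define

$$A_k=|a_k+kc_k|,\qquad\kappa=\frac{a_k}{a_k+kc_k}.\tag{22}$$

With $\chi=\phi+k\vartheta-\nu t+\arg(a_k+kc_k)$, the averaged equations for the two spirals are

$$\dot\chi_\pm=\delta+A_k\mathrm{Re}(\bar g_\pm e^{i\chi_\pm}),\qquad\dot\phi_\pm=\omega_0+A_k\mathrm{Re}(\kappa\,\bar g_\pm e^{i\chi_\pm}).$$

The field locks $\chi$, whereas the competition is decided by $\phi$. Averaging over the initial phase as in Sec. IV A, with $q=A_kg_\pm$, gives $S=\mathrm{Re}\,D$ with $D=\kappa(m_+-m_-)$. Inside the tongue of a single tone of amplitude $\beta$, $z$ tends to the stable fixed point and $m=-\delta+i\sqrt{\beta^2-\delta^2}$. This yields Eq. (10).

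Now let $\kappa'\ne0$ and suppose that $S$ has one sign. Equations (14) and (21) show that $S$ is integrable. Since $D$ is determined by its real part and its decay at $i\infty$,

$$D(\lambda)=\frac1{\pi i}\int\frac{S(x)\,dx}{x-\lambda}.$$

Thus $yD(iy)$ tends to the real number $\pi^{-1}\int S\,d\delta$. By Eq. (14), this limit also equals $i\kappa(Q_+-Q_-)$, which is real only if $Q_+=Q_-$. Then $\int S\,d\delta=0$, and $S$ vanishes almost everywhere.

Finally, $m_\pm$ lie in upper half-disks of radii $\beta_\pm=A_k\langle|g_\pm|^2\rangle^{1/2}$, where $\beta_+^2+\beta_-^2=A_k^2E^2$. On the unit upper half-disk, the maxima of $\mathrm{Re}(\kappa m)$ and $-\mathrm{Re}(\kappa m)$ are $|\kappa|$ and $|\kappa'|$, in some order. The Cauchy-Schwarz inequality gives the bound (11). Two independently tuned tones reach it, because one tone can place $m$ anywhere on its semicircle.

### F. Quantitative predictions for the Oregonator model

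Reference [6] reports $\omega_0=0.851$ and $A=1.505$ for the Oregonator model, and finds first-order theory accurate for a CPEF up to about $E=0.05$. For $E=0.02$, our formulas give $B=0.0301$, $W_c=0.0069$ and the following guaranteed splittings.

| $W$ | Best CPEF | Precessing field | Upper bound for any field |
|---|---|---|---|
| 0 | 0.0301 | 0.0426 (constant $p$) | 0.0426 |
| 0.005 | 0.0217 | 0.0326 (constant $p$) | 0.0326 |
| 0.04 | 0.0055 | 0.0116 (swept $p$) | 0.0178 |

For example, the field (6) with $E=0.02$, $\nu=0.851$ and $p=0.018$ should lock the CCW spiral at $0.869$ and the CW spiral at $0.833$. The resulting splitting, $0.036$, exceeds the predicted maximum for a CPEF of the same power.

## V. DISCUSSION

A CPEF acts on only one of the two spirals. Because the locked frequency shift is linear in the amplitude while the heating is quadratic, it pays to divide the power, speeding up one spiral and slowing down the other. This explains the factor $\sqrt2$. The factor $\pi$ arises where the field is too weak to lock the whole window, so that optimal entrainment [10,11] does not apply. There the field must distribute $\gamma$ so that the resulting splitting is flat across the window. The precessing fields need only the two perpendicular electrode pairs already used to produce a CPEF [3].

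The results have the following limits. Like Ref. [6], they rest on the first-order phase equations and on the rule that the faster spiral wins. We have not tested them against simulations of Eq. (1), and they do not cover strong fields. The bounds concern selection by frequency. Removal of a spiral by resonant drift [2] is a separate mechanism, which at first order requires field components near $0$ or $2\omega_0$; the precessing fields have none. For a sweep, $S$ is an average over one cycle, so the spirals must be far enough apart that the collision line does not reach a core within a cycle. Finally, for $W>W_c$ with $W$ comparable to $B$, we have bounded the optimum but not determined it.

## VI. CONCLUSION

We have extended the theory of chiral selection from a uniformly rotating field to arbitrary weak fields. A sum rule shows that the selected chirality must reverse as the carrier frequency is tuned, and a corresponding result holds for meandering spirals. A linearly polarized field with a precessing axis gives the largest possible splitting when the spiral frequency is well known, and is asymptotically optimal when it is poorly known. At equal heating it improves on the best CPEF by a factor $\sqrt2$ for a known frequency, by a factor approaching $\pi$ for large uncertainty, and by at least 1.4 in between.
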